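\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\actson}{\curvearrowright}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
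\newcommand{\Centr}{\operatorname{Centr}}
\newcommand{\module}{\operatorname{mod}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Brothier--Vaes theorem on hyperfinite\vspace{0.5ex}\\ subfactors with the same standard invariant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Brothier and Vaes showed that the irreducible hyperfinite subfactors of index $6$ with one fixed standard invariant encode the conjugacy problem for ergodic transformations and realize a large family of relative fundamental groups. We give an elementary proof of their theorem. It uses no deformation, no intertwining-by-bimodules theory and no rank one transformations. The examples come from the linear action of a triangle group on a plane over a number field. The primality assumption in the original statement is not needed.
\end{abstract}

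\section{Introduction and statement of the main result}

A hyperfinite subfactor of finite index is determined by its standard invariant when this invariant is strongly amenable \cite{Po92}. How badly this can fail in general is seen on the \emph{group-type subfactors} of Bisch and Haagerup \cite{BH95}. Take finite groups $H,K$ and an outer action $\al$ of $\Gamma = H * K$ on the hyperfinite II$_1$ factor $R$. The subfactor
$$S(\al) : R^H \subset R \rtimes K$$
is irreducible, of index $|H|\,|K|$, and its standard invariant is independent of $\al$ (see \cite{BH95} and \cite[Theorem 5.1]{BDG08}). Working with property~(T) quotients of $\Z/2\Z * \Z/3\Z$, Bisch, Nicoar\u{a} and Popa \cite{BNP06} found a continuum of nonisomorphic hyperfinite subfactors of index $6$ sharing a standard invariant. They did so by constructing subfactors $N \subset M$ with trivial \emph{relative fundamental group} $\cF(N \subset M)$. This is the subgroup of $\R_+$ whose elements $t \leq 1$ are the traces of the nonzero projections $q \in N$ with $(qNq \subset qMq) \cong (N \subset M)$.

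Brothier and Vaes \cite{BV13} went much further. Let $\cS$ be the family of groups $\exp(H_\nu)$, where $\nu$ is an ergodic measure on $\R$ in the sense of \cite{PV08} and $H_\nu$ is the group of translations preserving $\nu$. Every countable subgroup of $\R_+$ is in $\cS$, and so are groups of every Hausdorff dimension in $(0,1)$. For $m$ prime, the following is \cite[Theorem A]{BV13}.

\begin{theoremletter}\label{thm.A}
Fix integers $n \geq 2$ and $m \geq 3$, and put $H = \Z/n\Z$, $K = \Z/m\Z$ and $\Gamma = H * K$. The irreducible subfactors $S(\al)$, which have index $nm$ and a common standard invariant, satisfy the following.
\begin{enumerate}
\item Each $G \in \cS$ equals $\cF(S(\al))$ for some outer action $\al$ of $\Gamma$ on $R$.
\item There are outer actions $\al^\Delta$ of $\Gamma$ on $R$, indexed by the ergodic measure preserving automorphisms $\Delta$ of a standard nonatomic probability space, such that $S(\al^{\Delta_1}) \cong S(\al^{\Delta_2})$ if and only if $\Delta_1$ and $\Delta_2$ are conjugate.
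\end{enumerate}
\end{theoremletter}

We keep the general shape of the construction in \cite{BV13}. One fixes a probability measure preserving (pmp) action $\Gamma \actson X$ and a transformation $T$ commuting with it. Given $\Delta$ on a space $Z$, one lets $\Gamma$ act on $L^\infty(X \times Z) \rtimes_{T \times \Delta} \Z$ through the first coordinate. The problem is to recover $\Delta$ from the outer conjugacy class of this action. In \cite{BV13}, this has two substantial parts. The fixed point algebra $L^\infty(Z) \rtimes \Z$ is located by combining a malleable deformation with spectral gap, intertwining and mixing arguments, and for this $X$ is taken to be co-induced. The remaining conjugacies are then controlled by building $X$ from Ornstein's rank one transformations \cite{Or70} and invoking the theorems of Rudolph \cite{Ru78} and Bourgain \cite{Bo91}.

We locate a corner of the abelian algebra $L^\infty(Z)$ instead. A function that is constant along long pieces of $\Delta$-orbits is $\Gamma$-invariant and almost central, so it remains almost invariant when the action is perturbed by inner automorphisms. Conversely, by spectral gap, almost invariant and almost central elements are close to $L^\infty(Z)$. No deformation is involved, and this leaves us free to choose $X$. We take the dual of a finite dimensional rational representation $V$ of $\Gamma$, with $T$ given by multiplication by $2$. An inspection of Fourier coefficients shows that the normalizer of $\Gamma \actson X$ lies in the \emph{countable} group $\GL_\Q(V)$, in which $T$ is \emph{central}. These two facts replace the rank one theory.

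Several ideas have earlier sources. Jones \cite{Jo82} used central sequences to distinguish actions of nonamenable groups. Playing spectral gap against almost central subalgebras is Popa's method for proving uniqueness of McDuff decompositions \cite{Po06}, and Ioana and Spaas \cite{IS18} applied it to abelian subalgebras and hyperfinite quotients. Step~3 of the proof of Lemma \ref{lem.conj} is modelled on Popa's conjugacy theorem for Cartan subalgebras \cite[Theorem A.1]{Po01}. Fixed point algebras of subgroups are used to compute normalizers in \cite{PV06}, and Lemma \ref{lem.normalizer} is an easy relative of the isomorphism rigidity theorems for algebraic actions, such as \cite{KKS02}.

Besides the properties of $S(\al)$ recalled in the first paragraph and textbook material, we use one theorem of Aaronson. It realizes the groups in $\cS$ by centralizers of transformations and enters only in the last lines, exactly as it does in \cite{BV13}. The separate result \cite[Theorem B]{BV13}, on actions of arbitrary nonamenable groups, is neither used nor reproved here.

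\section{Preliminaries}

From now on, $\Gamma = H * K$ is as in Theorem \ref{thm.A}, with generators $a \in H$ and $b \in K$. Outer actions $\al^1,\al^2$ of $\Gamma$ on II$_1$ factors $M_1,M_2$ are \emph{outer conjugate} if some isomorphism $M_1 \to M_2$ carries the image of $\Gamma$ in $\Out(M_1)$ onto its image in $\Out(M_2)$. For $m$ prime, the next lemma is in \cite{BNP06}. The bimodule calculus of \cite{BH95} gives it for all $m$.

\begin{lemma}\label{lem.subfactor}
If $S(\al^1) \cong S(\al^2)$, then $\al^1$ and $\al^2$ are outer conjugate.
\end{lemma}
\begin{proof}
Let $\Gamma$ act outerly on $R$, put $Q = R^H$ and consider the inequivalent irreducible $R$-bimodules $\cH_g = L^2(R)u_g \subset L^2(R \rtimes \Gamma)$. We have $L^2(R) \ot_Q L^2(R) \cong \bigoplus_{h \in H} \cH_h$, so Frobenius reciprocity gives
$$\dim \Hom_{Q\text{-}Q}(\cH_k,\cH_l) = \bigl|\{(h,h') \in H^2 \mid hkh' = l\}\bigr| = \delta_{k,l} \quad\text{for}\;\; k,l \in K, \; k \neq e \; .$$
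Let $Q \subset B \subset R \rtimes K$ be an intermediate subfactor. The projection onto $L^2(B)$ is $Q$-bimodular, hence equal to $0$ or $1$ on each $\cH_k$ with $k \neq e$. If it is always $0$, then $B \subset R$. Otherwise $B$ contains some $R u_k$, and thus $R \subset B$. So $R$ is the only intermediate subfactor in which $Q$ has index $|H|$.

An isomorphism $S(\al^1) \cong S(\al^2)$ therefore preserves $R$. Now $H$ is the group of automorphisms of $R$ fixing $R^H$ pointwise, and the normalizer of $R$ in $R \rtimes K$ is $\bigcup_{k \in K} \cU(R) u_k$. So the isomorphism matches the two images of $H$ in $\Out(R)$, those of $K$, and hence those of $\Gamma$.
\end{proof}

We need a linear lift of the classical realization of $\Gamma$ as a triangle group with a cusp (see \cite{LN66}).

\begin{lemma}\label{lem.linear}
Put $\Bbbk = \Q(e^{\pi i/(nm)})$. There is an embedding $\Gamma < \GL_2(\Bbbk)$ for which $\Gamma$ contains nontrivial unipotent matrices $g_0,g_1,g_2$ with distinct fixed lines $\ell_0,\ell_1,\ell_2 \subset \Bbbk^2$.
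\end{lemma}
\begin{proof}
For $r \geq 2$, write $s_j = \sin(j\pi/r)/\sin(\pi/r)$. By induction, the matrix
$$W_r = \begin{pmatrix} 0 & -1 \\ 1 & 2\cos(\pi/r) \end{pmatrix} \quad\text{satisfies}\quad W_r^j = \begin{pmatrix} -s_{j-1} & -s_j \\ s_j & s_{j+1} \end{pmatrix} \; .$$
So $W_r^r = -1$, and for $0 < j < r$ the M\"obius transformation $W_r^j$ maps $(0,\infty)$ into $(-\infty,0)$. With $J = \operatorname{diag}(1,-1)$, set
$$a = e^{\pi i/n} \, W_n \quad\text{and}\quad b = e^{\pi i/m} \, J W_m J \; .$$
Then $a^n = b^m = 1$. The powers $a,\ldots,a^{n-1}$ map $(0,\infty)$ into $(-\infty,0)$, while $b,\ldots,b^{m-1}$ map $(-\infty,0)$ into $(0,\infty)$. By the ping-pong lemma, this is a faithful representation of $\Gamma$.

The matrix $a^{-1}b$ is a root of unity times $\bigl(\begin{smallmatrix} 1 & -t \\ 0 & 1 \end{smallmatrix}\bigr)$, where $t = 2\cos(\pi/n) + 2\cos(\pi/m) > 0$. So some power $g_0$ of $a^{-1}b$ is a nontrivial unipotent fixing the first coordinate axis $\ell_0$. Put $g_j = b^j g_0 b^{-j}$. As $m \geq 3$, neither $b$ nor $b^2$ is upper triangular, and the three lines $\ell_j = b^j \ell_0$ are distinct.
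\end{proof}

View $V = \Bbbk^2$ as a discrete abelian group and let $X$ be its compact dual, with the Haar probability measure. The characters $(\chi_v)_{v \in V}$ form an orthonormal basis of $L^2(X)$. The countable group $\GL_\Q(V)$, which contains $\Gamma$, acts on $X$ by pmp transformations, and $L \in \GL_\Q(V)$ induces the automorphism $\sigma_L : \chi_v \mapsto \chi_{Lv}$ of $L^\infty(X)$. We record two properties.
\begin{itemize}
\item Let $T \in \GL_\Q(V)$ be multiplication by $2$. It is central. Since $2^j - 1$ is invertible on $V$ for $j \neq 0$, the action of $\Z$ generated by $T$ is free off the neutral element of $X$.
\item The stabilizer in $\Gamma$ of a nonzero vector is triangularizable, hence amenable. So the representation of $\Gamma$ on $\ell^2(V - \{0\})$ is weakly contained in the regular representation. Since $\Gamma$ is nonamenable, no multiple of it has almost invariant vectors. In particular, $\Gamma \actson X$ is ergodic.
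\end{itemize}

\section{An outer conjugacy lemma}\label{sec.conj}

Our actions are built from the following data.
\begin{itemize}
\item An ergodic measure preserving automorphism $\Delta$ of a standard nonatomic $\sigma$-finite measure space $(Z,\eta)$. Such a $\Delta$ is essentially free and conservative: almost every forward or backward orbit visits a given nonnegligible set infinitely often.
\item A Borel set $U \subset Z$ with $0 < \eta(U) < \infty$.
\end{itemize}
Put $N = L^\infty(X \times Z) \rtimes_{T \times \Delta} \Z$, with canonical unitary $u$. Since $\Gamma$ commutes with $T$, the action $\sigma$ extends to an action of $\Gamma$ on $N$ fixing $L^\infty(Z)$ and $u$. With $p = 1_U$, define
$$M = pNp \;\; , \quad P = p(L^\infty(Z) \rtimes \Z)p \;\; , \quad C = L^\infty(X \times U) \quad\text{and}\quad D = L^\infty(U) \; .$$
We write $\tau$ for the normalized trace on $M$ and $\al = \al^{\Delta,U}$ for the restricted action of $\Gamma$ on $M$.

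\begin{lemma}\label{lem.basic}
We have $D' \cap M = C$ and $C^\Gamma = D$. Moreover, $M \cong R$ and $\al$ is outer.
\end{lemma}
\begin{proof}
The two equalities follow from the freeness of $\Delta$ and the ergodicity of $\Gamma \actson X$. If $\al_g = \Ad w$, then $w \in D' \cap M = C$. So $\al_g$ is trivial on $C$ and $g = e$.

As $N$ is hyperfinite and diffuse, it remains to see that $T \times \Delta$ is ergodic. Let $f = \sum_v \chi_v \ot f_v$ be a bounded invariant function, so that $f_{2v} = f_v \circ \Delta^{-1}$. For $v \neq 0$ and a.e.\ $z$, we get
$$\sum_{j \geq 0} |f_v(\Delta^{-j}z)|^2 = \sum_{j \geq 0} |f_{2^j v}(z)|^2 \leq \|f\|_\infty^2 \; .$$
By conservativity, $f_v = 0$. So $f = f_0$, which is constant because $\Delta$ is ergodic.
\end{proof}

Now take two sets of data $(Z_i,\eta_i,\Delta_i,U_i)$, $i=1,2$, with associated $M_i$, $C_i$, $D_i$ and $\al^i$.

\begin{lemma}\label{lem.conj}
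If $\al^1$ and $\al^2$ are outer conjugate, there are $\delta \in \Aut(\Gamma)$, nonzero projections $e_i \in D_i$ with $\tau(e_1) = \tau(e_2)$, and an isomorphism $\Psi : e_1 M_1 e_1 \to e_2 M_2 e_2$ such that
$$\Psi(C_1 e_1) = C_2 e_2 \quad\text{and}\quad \Psi(\al^1_g(c)) = \al^2_{\delta(g)}(\Psi(c)) \quad\text{for all}\;\; c \in C_1 e_1 , \; g \in \Gamma \; .$$
\end{lemma}

The proof rests on two observations about a single action. The first says that almost invariant, almost central elements are close to $D$. The second says that $D$ has many such elements.

\begin{lemma}\label{lem.gap}
There are $\kappa > 0$ and a unitary $c \in M$ such that for all $x \in M$,
$$\|x - E_D(x)\|_2 \leq \kappa \bigl( \|\al_a(x) - x\|_2 + \|\al_b(x) - x\|_2 \bigr) + \|cx - xc\|_2 \; .$$
\end{lemma}
\begin{proof}
Fix $v \neq 0$ and put $c = \chi_v p$. For $y = p d u^j p$ with $d \in L^\infty(Z)$, we have $cyc^* = \chi_{(1-2^j)v} \, y$, which is orthogonal to $P$ unless $j = 0$. So $E_P(cyc^*) = E_D(y)$ for all $y \in P$. Writing $x_0 = x - E_P(x)$, we get
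$$x - E_D(x) = x_0 + E_P(c x_0 c^*) + E_P(x - cxc^*) \; .$$
Thus $\|x - E_D(x)\|_2 \leq 2\|x_0\|_2 + \|cx - xc\|_2$. The representation of $\Gamma$ on $L^2(M) \ominus L^2(P) = \bigoplus_{w \neq 0} \chi_w L^2(P)$ is a multiple of $\ell^2(V - \{0\})$. It has no almost invariant vectors, and this gives the required bound for $2\|x_0\|_2$.
\end{proof}

\begin{lemma}\label{lem.central}
There are countable-to-one Borel functions $f_r : U \to \T$ such that
$$\lim_{r \to \infty} \; \sup_{j \in \Z} \; \|f_r^j \, y - y \, f_r^j\|_2 = 0 \quad\text{for every}\;\; y \in M \; .$$
\end{lemma}
\begin{proof}
Choose a Borel injection $\iota : Z \to \T$ and nonnegligible sets $B_1 \supset B_2 \supset \cdots$ with negligible intersection. After discarding an invariant null set, we can define $f_r(z)$, for $z \in Z$, as the value of $\iota$ at the first point of $z, \Delta z, \Delta^2 z, \ldots$ that lies in $B_r$. Every level set of $f_r$ is contained in an orbit, and $f_r(\Delta z) = f_r(z)$ for $z \notin B_r$. So $f_r$ commutes with the von Neumann algebra $N_r$ generated by $L^\infty(X \times Z)$ and $u \, 1_{Z - B_r}$. The algebras $pN_rp$ increase and their union is $\|\,\cdot\,\|_2$-dense in $M$. So the restrictions of the $f_r$ to $U$ are as required.
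\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.conj}]
Use the outer conjugacy to identify $M_1 = M_2 = M$. We get $\delta \in \Aut(\Gamma)$ and unitaries $w_g \in M$ with
$$\al^1_g = (\Ad w_g) \circ \beta_g \quad\text{where}\;\; \beta_g = \al^2_{\delta(g)} \; .$$
Left multiplication by $D_1$ commutes with right multiplication by $D_2$ on $L^2(M)$. The joint spectral measure of the vector $1$ is a probability measure $\nu$ on $U_1 \times U_2$ satisfying
$$\tau(fh) = \int f(y) h(z) \, d\nu(y,z) \quad\text{for all}\;\; f \in D_1, \; h \in D_2 \; .$$

{\bf Step 1.} \emph{The measure $\nu$ is concentrated on a Borel set all of whose horizontal and vertical sections are countable.}

For $x \in D_1$, we have $\beta_g(x) = w_g^* x w_g$. So Lemma \ref{lem.gap}, applied to $\al^2$, bounds $\|x - E_{D_2}(x)\|_2$ in terms of the commutators of $x$ with three fixed unitaries. Given $\eps > 0$, Lemma \ref{lem.central} then provides a countable-to-one Borel function $f : U_1 \to \T$ with $\|E_{D_2}(f^j)\|_2^2 \geq 1 - \eps$ for all $j$. Disintegrate $\nu$ over $U_2$ into probability measures $\nu_z$ on $U_1$. Since $E_{D_2}(f^j)(z) = \int f^j \, d\nu_z$, we have
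$$1 - \eps \leq \int_{U_2} \iint \bigl(f(y) \overline{f(y')}\bigr)^j \, d\nu_z(y) \, d\nu_z(y') \, d\tau(z) \; .$$
Taking Ces\`aro means in $j$, and then using that the level sets of $f$ are countable, we find
$$1 - \eps \leq \int_{U_2} (\nu_z \times \nu_z)\{(y,y') \mid f(y) = f(y')\} \, d\tau(z) \leq \int_{U_2} \sum_{y \in U_1} \nu_z(\{y\}) \, d\tau(z) \; .$$
As $\eps$ is arbitrary, almost every $\nu_z$ is purely atomic. So $\nu$ is concentrated on the Borel set $\{(y,z) \mid \nu_z(\{y\}) > 0\}$, which has countably many points above each $z$. Exchange the indices $1$ and $2$, and intersect the two sets.

\medskip
{\bf Step 2.} \emph{There are unitaries $d_i$ generating $D_i$ such that $\cI = \{x \in M \mid d_1 x = x d_2\}$ is nonzero.}

By the Lusin--Novikov theorem \cite[Theorem 18.10]{Ke95}, the set in Step 1 is a countable union of graphs of Borel bijections between subsets of $U_1$ and $U_2$. One of these graphs has positive measure. Choose Borel injections $d_i : U_i \to \T$ such that $d_1(y) = d_2(z)$ on this graph. Being injective, $d_i$ generates $D_i$. A weak limit point $x$ of the Ces\`aro means of $(d_1^j d_2^{-j})_{j \geq 1}$ belongs to $\cI$ and has trace $\nu\{(y,z) \mid d_1(y) = d_2(z)\} > 0$.

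\medskip
{\bf Step 3.} \emph{A maximal partial isometry in $\cI$ implements $\Psi$.}

Since the relative commutant of $d_i$ is $C_i$, we have
$$C_1 \cI C_2 \subset \cI \;\; , \quad \cI \cI^* \subset C_1 \quad\text{and}\quad \cI^* \cI \subset C_2 \; .$$
Also, $\cI$ is weakly closed and contains the polar parts of its elements. Take a maximal partial isometry $s \in \cI$ and put $e_1 = ss^* \in C_1$, $e_2 = s^*s \in C_2$. These projections are nonzero and have equal trace, and $\Psi(x) = s^* x s$ maps $C_1 e_1$ onto $C_2 e_2$.

Let $x \in \cI$. By maximality, $(1-e_1)x(1-e_2) = 0$. As $C_1$ is abelian, also $(1-e_1) x s^* = x s^* (1-e_1) = 0$. Hence $x = e_1 x = s(s^*x)$, which proves that $\cI = s C_2$.

Since $\al^1_g(d_1) = d_1$ and $\beta_g(d_2) = d_2$, we have $w_g \beta_g(s) \in \cI$. Write $w_g \beta_g(s) = s c_g$ with $c_g \in C_2$. The projection $\beta_g(e_2) = |c_g|^2 e_2$ lies under $e_2$ and has the same trace. So $\beta_g(e_2) = |c_g|^2 e_2 = e_2$. For every $c \in C_2 e_2$, it follows that
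$$\al^1_g(s c s^*) = s \, c_g \, \beta_g(c) \, c_g^* \, s^* = s \, \beta_g(c) \, s^* \; .$$
This is the required equivariance. Taking $c = e_2$ gives $\al^1_g(e_1) = e_1$. So $e_i \in C_i^\Gamma = D_i$.
\end{proof}

\section{Proof of Theorem \ref{thm.A}}

We classify the subfactors $S(\al^{\Delta,U})$ completely in Theorem \ref{thm.class}. The only missing ingredient is the normalizer of $\Gamma \actson X$.

\begin{lemma}\label{lem.normalizer}
Let $\psi \in \Aut(L^\infty(X))$ and $\delta \in \Aut(\Gamma)$ satisfy $\psi \circ \sigma_g = \sigma_{\delta(g)} \circ \psi$ for all $g \in \Gamma$. Then $\psi = \sigma_L$ for some $L \in \GL_\Q(V)$.
\end{lemma}
\begin{proof}
For $g \in \Gamma$, let $V_g \subset V$ be the subspace of vectors with a finite $g$-orbit. Since Fourier coefficients are square summable, the $\sigma_g$-periodic functions generate the algebra $\{\chi_v \mid v \in V_g\}''$. With the notation of Lemma \ref{lem.linear}, we have $V_{g_j} = \ell_j$. Putting $\ell'_j = V_{\delta(g_j)}$, we see that $\psi$ maps $\{\chi_v \mid v \in \ell_j\}''$ onto $\{\chi_v \mid v \in \ell'_j\}''$. In particular, $\ell'_i \cap \ell'_j = \{0\}$ for $i \neq j$.

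Take $v_0 \in \ell_0$ and choose $v_1 \in \ell_1$ with $v_0 + v_1 \in \ell_2$. Let $\Sigma_j \subset \ell'_j$ be the Fourier support of $\psi(\chi_{v_j})$, for $j = 0,1$. The sum $\ell'_0 + \ell'_1$ is direct, so no cancellation occurs in the product $\psi(\chi_{v_0}) \psi(\chi_{v_1}) = \psi(\chi_{v_0+v_1})$, whose support is therefore $\Sigma_0 + \Sigma_1$. Thus $\Sigma_0 + \Sigma_1 \subset \ell'_2$. The difference of two points of $\Sigma_0$ then lies in $\ell'_0 \cap \ell'_2 = \{0\}$. So $\psi(\chi_{v_0})$ is a multiple of a character. The same holds with $\ell_0$ and $\ell_1$ exchanged.

Since $V = \ell_0 + \ell_1$, we conclude that $\psi(\chi_v) = \omega(v) \chi_{Lv}$ for all $v \in V$, where $\omega : V \to \T$ is a homomorphism and $L : V \to V$ is additive and injective. Hence $L \in \GL_\Q(V)$. By equivariance, $\omega$ is $\Gamma$-invariant. So $\omega$ is trivial on each $(g_j - 1)V = \ell_j$, and thus on $V$.
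\end{proof}

We write $\module(\theta) = \lambda$ when an isomorphism $\theta : Z_1 \to Z_2$ satisfies $\eta_2(\theta(F)) = \lambda \, \eta_1(F)$ for all Borel sets $F \subset Z_1$.

\begin{theorem}\label{thm.class}
For $i = 1,2$, let $\al^i = \al^{\Delta_i,U_i}$ be as in Section \ref{sec.conj}. Put $\lambda = \eta_2(U_2)/\eta_1(U_1)$. The following are equivalent.
\begin{enumerate}
\item The subfactors $S(\al^1)$ and $S(\al^2)$ are isomorphic.
\item The actions $\al^1$ and $\al^2$ are outer conjugate.
\item There is an isomorphism $\theta : Z_1 \to Z_2$ with $\theta \circ \Delta_1 = \Delta_2 \circ \theta$ and $\module(\theta) = \lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
$1 \Rightarrow 2$ is Lemma \ref{lem.subfactor}.

$2 \Rightarrow 3$. Take $\delta$, $e_i = 1_{F_i}$ and $\Psi$ as in Lemma \ref{lem.conj}. Then $\Psi$ is a $\tau$-preserving isomorphism of Cartan inclusions. By \cite{FM77}, its point realization $\Theta : X \times F_1 \to X \times F_2$ is an isomorphism between the restricted orbit equivalence relations of $T \times \Delta_1$ and $T \times \Delta_2$. Taking $\Gamma$-fixed points in $C_i e_i$, we get $\Psi(D_1 e_1) = D_2 e_2$. Therefore
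$$\Theta(x,z) = (L_z x, \theta(z)) \; ,$$
where $\theta : F_1 \to F_2$ scales the measure by $\lambda$ and $(L_z)$ is a measurable family of pmp automorphisms of $X$. For a.e.\ $z$, we have $L_z \, g = \delta(g) \, L_z$ for all $g \in \Gamma$. By Lemma \ref{lem.normalizer}, $L_z$ belongs to the countable group $\GL_\Q(V)$. Shrinking $F_1$ and $F_2 = \theta(F_1)$, we may assume that $L_z = L$ is constant.

Fix $j \in \Z$. For a.e.\ $(x,z)$ with $z$ and $\Delta_1^j z$ in $F_1$, there is a $j' \in \Z$ such that
$$\bigl(L T^j x, \, \theta(\Delta_1^j z)\bigr) = \bigl(T^{j'} L x, \, \Delta_2^{j'} \theta(z)\bigr) \; .$$
Since $T$ commutes with $L$ and is essentially free, $j' = j$. The same argument applies to $\Theta^{-1}$. After discarding null sets, we thus have
$$z' = \Delta_1^j z \quad\Longleftrightarrow\quad \theta(z') = \Delta_2^j \theta(z) \qquad\text{for all}\;\; z,z' \in F_1, \; j \in \Z \; .$$
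So $\Delta_1^j z \mapsto \Delta_2^j \theta(z)$ is a well defined and injective extension of $\theta$. By ergodicity, its domain and range are conull. It conjugates $\Delta_1$ to $\Delta_2$ and scales the measure by $\lambda$.

$3 \Rightarrow 1$. The map $\theta$ induces a $\Gamma$-equivariant isomorphism $N_1 \to N_2$ sending $1_{U_1}$ to $1_{\theta(U_1)}$. This projection has the same trace as $1_{U_2}$. The two are therefore equivalent in the factor $L^\infty(Z_2) \rtimes \Z$, on which $\Gamma$ acts trivially. We obtain a $\Gamma$-equivariant isomorphism $M_1 \to M_2$, and hence $S(\al^1) \cong S(\al^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
By Lemma \ref{lem.basic}, each $\al^{\Delta,U}$ is an outer action of $\Gamma$ on $R$. When $\eta(Z) = 1$, put $\al^\Delta = \al^{\Delta,Z}$. Statement 2 is then a special case of Theorem \ref{thm.class}.

For arbitrary $\Delta$ and $U$, denote by $\Centr(\Delta)$ the group of nonsingular automorphisms of $(Z,\eta)$ commuting with $\Delta$. By ergodicity, they all scale $\eta$. Let $0 < t \leq 1$ and choose $U' \subset U$ with $\eta(U') = t \, \eta(U)$. The projection $1_{U'}$ is $\Gamma$-invariant and has trace $t$, and cutting $S(\al^{\Delta,U})$ by it gives $S(\al^{\Delta,U'})$. By Theorem \ref{thm.class}, these two subfactors are isomorphic exactly when $t \in \module(\Centr(\Delta))$. A subgroup of $\R_+$ is determined by its intersection with $(0,1]$, so
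$$\cF(S(\al^{\Delta,U})) = \module(\Centr(\Delta)) \; .$$
Aaronson's theorem \cite[Theorem 4.3]{Aa86}, in the form used in \cite{BV13}, states that every $G \in \cS$ equals $\module(\Centr(\Delta))$ for an ergodic measure preserving automorphism $\Delta$ of a standard $\sigma$-finite measure space. This space is necessarily nonatomic if $G \neq \{1\}$, while for $G = \{1\}$ we may take any ergodic pmp automorphism of $[0,1]$. Statement 1 follows.
\end{proof}

\end{document}
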